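\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GW}{\mathsf D}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbf R}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}
\title[Exact empirical asymptotics for Gromov--Wasserstein distances]{Gromov--Wasserstein Distances:\\ Exact Empirical Asymptotics and the Structure of Optimal Alignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

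\begin{abstract}
The empirical quadratic Gromov--Wasserstein (GW) cost is known to have worst-case error of order $n^{-2/d}$ when the smaller dimension $d$ is at least five. We prove the corresponding limit theorem. For every pair of bounded, compactly supported densities on $\R^{d_x}$ and $\R^{d_y}$ with $d=d_x\wedge d_y\ge5$, the error multiplied by $n^{2/d}$ converges almost surely and in $L^1$ to a positive constant. No smoothness, uniqueness, nondegeneracy or existence of an optimal map is assumed. The constant is the minimum, over the optimal alignments, of an integral of local Poisson matching costs, and empirical alignments accumulate only at the minimizers. For isomorphic spaces the constant has a closed form in terms of the classical bipartite matching constant. The proof rests on a structure theorem for optimal GW couplings, a limit theorem for matching with anisotropic costs and several types of points, and second-order stability of transport potentials for rough densities.
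\end{abstract}
\maketitle

\section{Introduction}

The quadratic Gromov--Wasserstein (GW) distance \cite{Mem11,Stu23} between probability measures $\mu$ on $\R^{d_x}$ and $\nu$ on $\R^{d_y}$ is defined by
\begin{equation}\label{eq:gw}
\GW(\mu,\nu)^2=\min_{\pi\in\Pi(\mu,\nu)}\iint\big(|x-x'|^2-|y-y'|^2\big)^2\,d\pi(x,y)\,d\pi(x',y').
\end{equation}
A minimizing coupling is an optimal \emph{alignment} of the two spaces. In practice, \eqref{eq:gw} is evaluated at the empirical measures $\hat\mu_n,\hat\nu_n$ of two independent samples of size $n$. Zhang, Goldfeld, Mroueh and Sriperumbudur \cite{ZGMS24} represented $\GW^2$ as a minimum of optimal transport (OT) costs. They deduced that, for compact supports and $d=d_x\wedge d_y\ge5$, the expected error is $O(n^{-2/d})$, and gave an example attaining this order.

This bound and its later extensions describe the worst case. They do not say how large the error is for the pair that is being sampled, what its sign is, or whether it has a limit after rescaling. They also do not say which alignment the data will choose when several are optimal. This work answers these questions for densities in all dimensions $d\ge5$.

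\subsection{Contribution}
We associate a number $b(\pi)\in(0,\infty)$ with each optimal alignment and prove (Theorem~\ref{thm:main}) that
\[
n^{2/d}\big(\GW(\hat\mu_n,\hat\nu_n)^2-\GW(\mu,\nu)^2\big)\longrightarrow\min_{\pi\text{ optimal}}b(\pi)\qquad\text{a.s. and in }L^1,
\]
assuming only that $\mu,\nu$ have bounded densities and compact supports. Thus every such pair attains the worst-case rate, and the leading error is a deterministic upward bias. A two-sample-size extrapolation removes it. Moreover, sampling breaks ties: empirical alignments accumulate only at minimizers of $b$.

Three features of GW have to be dealt with. First, an optimal alignment may collapse dimensions or split mass. We show that it is carried by a graph whose components are stars or paths with at most three edges (Proposition~\ref{prop:structure}). Second, at the scale of the sample spacing, points with different anisotropic and possibly almost degenerate costs compete for the same partners. We prove a limit theorem for this matching problem (Proposition~\ref{prop:cell}). Third, the OT cost in the dual formula is selected by the data, and the corresponding Hessians may oscillate at every scale. We rule this out by a stability result that needs no regularity of the densities (Lemma~\ref{lem:stab}). It makes the OT asymptotics hold along varying costs (Theorem~\ref{thm:ot}).

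\subsection{Literature Review}
The rate of \cite{ZGMS24} uses lower complexity adaptation \cite{HSM24}. It has been extended to unbounded supports \cite{KW25}, and to other exponents and to manifolds \cite{Pal26,LOW26a,LOW26b}. Minimax lower bounds that match it up to logarithms are in \cite{KW25,KW26}. Limit laws are available in the discrete, semi-discrete and entropic settings \cite{RGK24}, where the rate is $n^{-1/2}$. We know of no earlier limit theorem for empirical GW at the scale $n^{-2/d}$.

For matching two uniform samples, existence of the limiting constant goes back to \cite{BM02,BB13}; see also \cite{GT21}. For non-uniform densities, Barthe and Bordenave \cite{BB13} obtained upper and lower constants, corresponding to two boundary conditions. Their equality was recently established in \cite{Xu26,HW26}. Proposition~\ref{prop:cell} is a statement of the same kind, and we claim no novelty for it when all points have the same cost.

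Dumont, Lacombe and Vialard \cite{DLV25} constructed optimal GW couplings carried by one or two maps. Our description of the components adapts an argument of Gangbo and McCann \cite{GM00}, and the Jacobian equation in unequal dimensions is in the spirit of \cite{MP20}. Second-order stability for the Monge--Amp\`ere equation with nondegenerate densities is due to De Philippis and Figalli \cite{DF13}. Our proof instead slides paraboloids, as in \cite{CC95,Sav07}. The lower bound is localized by the blow-up method of \cite{FM92}.

\subsection{Organization}
Section~\ref{sec:back} recalls the tools that we use. Section~\ref{sec:results} defines $b$ and states the results. Section~\ref{sec:proofs} proves the main theorems, and Section~\ref{sec:outlook} lists what remains open. The appendices prove Propositions~\ref{prop:structure} and~\ref{prop:cell} and Lemma~\ref{lem:stab}.

\subsection{Notation}
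We write $Q[z]=z^\intercal Qz$, and $Q_\pm$ for the positive and negative parts of a symmetric matrix. For a signed measure $\xi$, $|\xi|$ is its total variation and $\xi(u)=\int u\,d\xi$. For a set, $|\cdot|$ is Lebesgue measure. Throughout, $\delta=n^{-1/d}$. The constants $c,C$ may change from line to line.

\section{Background and Preliminaries}\label{sec:back}

By symmetry we take $d=d_y\le d_x$, and we always assume $d\ge5$. The measures $\mu,\nu$ are centered and have bounded densities $f,g$. Their supports lie in the interiors of closed balls $\cX,\cY$ centered at the origin.

\subsection{Gromov--Wasserstein Duality}
For $A\in\R^{d_x\times d}$, let $\OT_A$ be the OT problem with cost
\[
c_A(x,y)=-4|x|^2|y|^2-32x^\intercal Ay.
\]
Put $A_\pi=\frac12\int xy^\intercal d\pi$. For centered marginals, the objective in \eqref{eq:gw} equals
\[
\mathsf S^1(\mu,\nu)+32\|A\|_{\rm F}^2+\int c_A\,d\pi-32\|A-A_\pi\|_{\rm F}^2
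\]
for every $A$, where $\mathsf S^1$ is a polynomial in the moments of order at most four. This gives the formula of \cite[Corollary 4.1]{ZGMS24}:
\begin{equation}\label{eq:dual}
\GW(\mu,\nu)^2=\mathsf S^1(\mu,\nu)+\min_A\Phi(A),\qquad \Phi(A)=32\|A\|_{\rm F}^2+\OT_A(\mu,\nu).
\end{equation}
Let $\cA$ be the set of minimizers of $\Phi$. The same identity shows that every optimal alignment $\pi$ has $A_\pi\in\cA$ and solves $\OT_{A_\pi}$. It also shows that
\begin{equation}\label{eq:same}
\text{if }A\in\cA\text{ and }\pi\text{ solves }\OT_A,\text{ then }\pi\text{ is an optimal alignment and }A_\pi=A.
\end{equation}

Optimal potentials $(\varphi,\psi)$ for $\OT_A$ are always chosen to be $c_A$-transforms of each other on $\cX\times\cY$, with $\psi(0)=0$. They are concave and Lipschitz. By Alexandrov's theorem, at almost every point each potential has a second-order expansion and its superdifferential has a first-order expansion. We define
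\[
S=c_A-\varphi-\psi\ge0,\qquad Q(x,y)=\tfrac12\nabla_y^2S(x,y)=-4|x|^2I-\tfrac12\nabla^2\psi(y).
\]
The quantity to be analyzed is the rescaled bias
\[
b_n(A)=\delta^{-2}\big(\E\,\OT_A(\hat\mu_n,\hat\nu_n)-\OT_A(\mu,\nu)\big)=\delta^{-2}\,\E\min_{\pi\in\Pi(\hat\mu_n,\hat\nu_n)}\int S\,d\pi .
\]

\subsection{Entropy and Hessian Estimates}
Uniformly bounded, Lipschitz and semiconcave functions on a ball of $\R^d$ have sup-norm metric entropy $O(\varepsilon^{-d/2})$ \cite{Bro76}. The $c_A$-transform is a sup-norm contraction, so the same bound holds for the potentials on $\cX$ \cite{HSM24}.

\begin{lemma}\label{lem:chain}
Let $\mathcal F$ be a uniformly bounded class with entropy $O(\varepsilon^{-d/2})$. Let $\xi=\sum_k\xi_k$ be a sum of independent centered random signed measures with $\E|\xi|\le\eta N$ and $\sum_k\E|\xi_k|^2\le CN$. Then $\E\sup_{u\in\mathcal F}|\xi(u)|\lesssim\eta^{1-4/d}N^{1-2/d}$.
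\end{lemma}
\begin{proof}
Passing to an $\varepsilon$-net costs $\varepsilon\eta N$. On the net, symmetrization and Dudley's bound give $C\sqrt N\varepsilon^{1-d/4}$. Take $\varepsilon=N^{-2/d}\eta^{-4/d}$. If this exceeds one, use the trivial bound $C\eta N$.
\end{proof}
By duality, Lemma~\ref{lem:chain} gives $0\le b_n(A)\le C$, locally uniformly in $A$.

We also use the $W^{2,\varepsilon}$ estimate \cite{Lin86} in the one-sided form of \cite[Lemma 7.8]{CC95}. Let $\mathbf B$ be the ball of radius $24\sqrt d$ about $0$. For each $C_1\ge1$ there are $C,\varepsilon_0>0$ such that the following holds. If $V\in C^2(\overline{\mathbf B})$ satisfies $\lmin(\nabla^2V)+C_1\lmax(\nabla^2V)_+\ge-F$, then
\begin{equation}\label{eq:lin}
\big|\{\lmax(\nabla^2V)>t\}\cap[-2,2]^d\big|\le C\Big(\frac{\|V\|_\infty+\|F\|_{L^d}}{t}\Big)^{\varepsilon_0},\qquad t>0.
\end{equation}
Indeed, the hypothesis makes $V$ a subsolution for a Pucci operator. The estimate extends to semiconvex $V$, with the Alexandrov Hessian. To see this, mollify: the Hessians converge a.e.\ and are bounded below, so dominated convergence applies to the right-hand sides $F$.

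\section{Exact Empirical Asymptotics}\label{sec:results}

\subsection{Structure of Optimal Alignments}
We view a subset of $\R^{d_x}\times\R^d$ as a bipartite graph between \emph{sources} $x$ and \emph{targets} $y$. A finite measure $\sigma$ on positive definite matrices is \emph{tame} if it has bounded support and
\begin{equation}\label{eq:tame}
\int(\det Q)^{-1/2}\lmin(Q)^{-3/4}\,d\sigma(Q)<\infty.
\end{equation}
In that case $\int\lmin^{-1}d\sigma<\infty$.

\begin{proposition}[Structure]\label{prop:structure}
Let $A\in\cA$. Then $\OT_A(\mu,\nu)$ has a unique solution $\pi_A$, so $A\mapsto\pi_A$ is a bijection from $\cA$ onto the optimal alignments. The coupling $\pi_A$ is carried by a Borel graph $\Gamma\subset\{S=0\}$ whose components have the following forms.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Stars}, which have a single target $y$. Either the law of $Q(X,y)$ under $\pi_A(\cdot\,|\,y)$ is tame, or the star has a single source and $Q$ is singular. Singular stars do not carry all the mass.
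\item \emph{Paths} $y'-x_2-y$ or $y'-x_2-y-x_1$, which occur only if $d_x=d_y$. Each edge has positive conditional probability given either endpoint, and $Q$ is positive definite on it. The maps $y\mapsto x_1,x_2,y'$ have invertible approximate differentials.
\end{enumerate}
\end{proposition}

We call $y$ the \emph{hub} of its component and $y'$ a \emph{pendant}. In a path with two edges, the hub is the lexicographically smaller target. Let $H$ be the set of hubs, and let $T(x)$ be the hub adjacent to $x$.

\subsection{The Local Matching Constant}
A \emph{local model} $\fm=(\sigma,h,h')$ consists of three independent Poisson processes on $\R^d$: hub targets of intensity $h$, pendant targets of intensity $h'$, and marked sources of intensity $\mathrm{Leb}\otimes\sigma$, where $|\sigma|=h+h'$. A mark is a pair $(Q,Q')$. Matching a source at $z$ to a target at $z'$ costs $Q[z-z']$ for a hub target and $Q'[z-z']$ for a pendant target. A source is \emph{rigid} if $Q'=\infty$, and \emph{flexible} otherwise. The model is \emph{admissible} in two cases:
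\begin{enumerate}[label=(\Roman*)]
\item $h'=0$, all sources are rigid, and the law of $Q$ is tame;
\item $h'>0$, and $\sigma$ has one flexible atom, of mass larger than $h'$, and at most one rigid atom, with all finite forms positive definite.
\end{enumerate}

Let $\mathsf T_{\lambda,L}$ be the least cost of a partial matching of the points in $[0,L]^d$, when each unmatched point costs $\lambda$. By subadditivity,
\[
\beta_\lambda(\fm):=\lim_{L\to\infty}L^{-d}\,\E\mathsf T_{\lambda,L}=\inf_{L>0}L^{-d}\,\E\mathsf T_{\lambda,L}.
\]
The matching cost per unit volume is
\[
\beta(\fm):=\sup_{\lambda>0}\beta_\lambda(\fm).
\]

We also need a version without unmatched points. The points fall into at most four \emph{classes}: rigid sources, flexible sources, hub targets and pendant targets. Let $P_s$ be the point measure of class $s$ in $[0,L]^d$ and $N_s$ its number of points. Normalize it by
\begin{equation}\label{eq:norm}
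\bar P_s=\frac{\E N_s}{N_s}P_s\quad\text{if }N_s>0,\qquad\bar P_s=\E P_s\quad\text{if }N_s=0.
\end{equation}
Let $\cN_L$ be the OT cost between the normalized sources and the normalized targets.

\begin{proposition}[Local limit]\label{prop:cell}
For an admissible model, $0<\beta(\fm)<\infty$, and $L^{-d}\E\cN_L\to\beta(\fm)$ as $L\to\infty$ through powers of two. The convergence also holds if $h'=0$ and $\sigma$ is a single atom at a positive semidefinite $Q$. In that case
\begin{equation}\label{eq:affine}
\beta(\fm)=\beta_d\,(\det Q)^{1/d}h^{1-2/d},
\end{equation}
where $\beta_d$ is the constant for $Q=I$, $h=1$, that is, the classical quadratic bipartite matching constant.
\end{proposition}

Each hub $y$ of $\pi_A$ defines a local model $\fm_y$ with $h=g(y)$.
\begin{itemize}[leftmargin=*]
\item For a star, $h'=0$, and $\sigma$ is $g(y)$ times the law of $Q(X,y)$ under $\pi_A(\cdot\,|\,y)$.
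\item For a path, let $\bR$ be the differential of $y\mapsto y'$, and put $h'=g(y')|\det\bR|$. Then $\sigma$ has a flexible atom $\big(Q(x_2,y),\bR^\intercal Q(x_2,y')\bR\big)$ of mass $g(y)\pi_A(x_2|y)+h'$. If $x_1$ is present, $\sigma$ also has a rigid atom $Q(x_1,y)$ of mass $g(y)\pi_A(x_1|y)$.
\end{itemize}
We set
\begin{equation}\label{eq:b}
b(\pi_A)=\int_H\beta(\fm_y)\,dy .
\end{equation}
This is positive by the two propositions. It does not depend on the choice of potentials, because $\pi_A$ determines $\nabla\psi$, and hence $\nabla^2\psi$, $\nu$-almost everywhere.

\subsection{Limit Theorem}

\begin{theorem}[Exact GW asymptotics]\label{thm:main}
Let $\mu,\nu$ have bounded, compactly supported densities on $\R^{d_x},\R^{d_y}$, with $d=d_x\wedge d_y\ge5$. Then $b$ attains a minimum $b^\star\in(0,\infty)$ over the optimal alignments, and
\[
n^{2/d}\big(\GW(\hat\mu_n,\hat\nu_n)^2-\GW(\mu,\nu)^2\big)\longrightarrow b^\star\qquad\text{a.s. and in }L^1 .
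\]
Almost surely, every weak cluster point of every sequence of optimal empirical alignments is an optimal alignment $\pi$ with $b(\pi)=b^\star$.
\end{theorem}

Theorem~\ref{thm:main} follows from \eqref{eq:dual} and the next result, which is a $\Gamma$-convergence statement at the minimizers of $\Phi$.

\begin{theorem}[OT bias along varying costs]\label{thm:ot}
For $A\in\cA$ and any sequence $A_n\to A$,
\[
\limsup_n b_n(A)\le b(\pi_A)\le\liminf_n b_n(A_n).
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}. For the upper bound, we partition the hubs into cubes of side $L\delta$ and recognize $\cN_L$ in each. For the lower bound, we show that the perturbed problem dominates the local model after a small fraction of the points is discarded. The cost $\mathsf T_{\lambda,L}$ is insensitive to such changes. Proposition~\ref{prop:cell} shows that the two bounds meet.

\begin{corollary}[Closed forms]\label{cor:closed}
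If $d_x=d_y$ and an optimal alignment $\pi$ is induced by an injective map, then
\[
b(\pi)=8\beta_d\int\Big(\frac{|\det(xy^\intercal+2A_\pi)|}{f(x)g(y)}\Big)^{1/d}d\pi(x,y).
\]
In particular, if $\nu$ is an isometric image of $\mu$, and $\Sigma$ is the covariance of $\mu$, then
\[
n^{2/d}\,\GW(\hat\mu_n,\hat\nu_n)^2\longrightarrow8\beta_d(\det\Sigma)^{1/d}\int\big(1+x^\intercal\Sigma^{-1}x\big)^{1/d}f(x)^{1-2/d}\,dx .
\]
\end{corollary}
\begin{proof}
The Jacobian formula \eqref{eq:jac} below gives $\det Q=8^d|\det(xy^\intercal+2A_\pi)|\,g(y)/f(x)$. On singular stars both sides vanish. Now use \eqref{eq:affine}. In the isometric case, the optimal alignments are graphs of orthogonal maps $O$, with $g(Ox)=f(x)$ and $2A_\pi=\Sigma O^\intercal$.
\end{proof}

\begin{corollary}[Bias correction]
Under the assumptions of Theorem~\ref{thm:main}, the estimator
\[
\frac{2^{2/d}\,\GW(\hat\mu_{2n},\hat\nu_{2n})^2-\GW(\hat\mu_n,\hat\nu_n)^2}{2^{2/d}-1}
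\]
of $\GW(\mu,\nu)^2$ has error $o(n^{-2/d})$, a.s.\ and in $L^1$.
\end{corollary}

\begin{remark}[Comparison to worst-case bounds]
The lower bounds of \cite{ZGMS24,LOW26b} concern a supremum over pairs. Theorem~\ref{thm:main} applies to each pair of densities and identifies the constant. The bias correction is likewise a statement about each fixed pair, and we claim no uniformity for it.
\end{remark}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix a compact set $\mathcal D$ that contains $A_\pi$ for all probability measures $\pi$ on $2\cX\times2\cY$. The function $\OT_A(\hat\mu_n,\hat\nu_n)$ is Lipschitz in $A$, and changes by $O(1/n)$ when one observation is changed. McDiarmid's inequality and a $1/n$-net show that it differs from its mean by $O(\sqrt{\log n/n})$, uniformly on $\mathcal D$, a.s.\ and in $L^1$. The same bound holds for the errors in the sample moments. It therefore holds for the effect of centering the samples and for the error in $\mathsf S^1$.

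Since $d\ge5$, all these errors are $o(\delta^2)$. Thus the function $\Phi$ of the centered samples is $\Phi+\delta^2b_n+o(\delta^2)$ uniformly on $\mathcal D$, and
\[
\delta^{-2}\big(\GW(\hat\mu_n,\hat\nu_n)^2-\GW(\mu,\nu)^2\big)=\min_{A\in\mathcal D}\big\{\delta^{-2}(\Phi(A)-\min\Phi)+b_n(A)\big\}+o(1).
\]
By Theorem~\ref{thm:ot}, the upper limit of the minimum is at most $\inf_{\cA}b(\pi_A)$. Let $A_n$ attain the minimum up to $o(1)$. Since $0\le b_n\le C$, any subsequential limit $A$ lies in $\cA$. Along that subsequence, $b(\pi_A)\le\liminf b_n(A_n)\le C$. Hence the infimum is finite, is attained at $A$, and is the limit.

Finally, the matrices $A_\pi$ of centered optimal empirical alignments form such a sequence $A_n$. Any cluster point $\pi$ of these alignments is optimal by continuity, and $A_\pi$ is the corresponding limit of $A_n$. This proves the last claim. \qed

\subsection{Proof of Theorem~\ref{thm:ot}}
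Extend the samples to infinite sequences, and keep independent Poisson$(n)$ numbers of terms from each. This gives independent Poisson processes $\mathbf X,\mathbf Y$ with intensities $n\mu,n\nu$. They differ from the samples by $O(\sqrt n)=o(n\delta^2)$ points in expectation.

\medskip\noindent\textbf{Upper bound.}
Let $(\hat\varphi,\hat\psi)$ be the empirical potentials, and put $u=\hat\varphi-\varphi$, $v=\hat\psi-\psi$. Then $u(x)+v(y)\le S(x,y)$, both functions belong to classes covered by Lemma~\ref{lem:chain}, and
\[
n\delta^2b_n(A)=\E[\mathbf X(u)+\mathbf Y(v)]+o(n\delta^2).
\]

\emph{(i) Partition.} Fix $\theta>0$. By Lusin's theorem there is a compact $K\subset H$ with $T_\sharp\mu(H\setminus K)<\theta$, made of three disjoint compact sets: hubs of stars, of two-edge paths, and of three-edge paths. On the last two we require the maps $y\mapsto x_1,x_2,y'$ to be continuous. They are then differentiable relative to $K$ (Appendix~\ref{app:structure}).

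Assign to each sample point the hub of its component as its \emph{position}. Partition $\R^d$ into cubes $B$ of side $L\delta$, with $L$ a power of two. Split the points with position in $B\cap K$ into classes, where the sources $x_2$ of paths are flexible, and normalize them as in \eqref{eq:norm}. Let $\mathcal C_B$ be the OT cost, for $S$, between the normalized measures. Put $a_n(y)=\E\mathcal C_B/(\delta^2L^d)$ for $y\in B$.

\emph{(ii) Local convergence.} For $y\notin K$, eventually $a_n(y)=0$. For a.e.\ $y\in K$ we claim that
\begin{equation}\label{eq:local}
\limsup_n a_n(y)\le a^L(y):=L^{-d}\,\E\cN_L(\fm_y).
\end{equation}
Let $B\ni y$, let $z=T(x)\in B\cap K$, and let $z'\in B$. Both $S(x,z)$ and $\nabla_yS(x,z)$ vanish, so Alexandrov's expansion at $y$ gives, uniformly,
\[
S(x,z')=Q(x,y)[z'-z]+o(\delta^2).
\]
Similarly, if $x$ is flexible and $\tilde y$ is the pendant with position $z'\in B\cap K$, the expansion at $y'$ gives
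\[
S(x,\tilde y)=Q(x_2,y')[\bR(z'-z)]+o(\delta^2).
\]
By Lebesgue differentiation, the intensities of the marked positions, rescaled by $1/\delta$, converge weakly to those of $\fm_y$ on $[0,L]^d$. For pendants, the intensity is $h'$ by the area formula. In the limit the flexible mass strictly exceeds the pendant mass, so transport plans for $\cN_L$ can be adapted to the nearby masses. Since also $\mathcal C_B=O(\delta^2)$ deterministically, \eqref{eq:local} follows.

\emph{(iii) Summation.} Fix $t>0$. Call a component \emph{good} if its hub $y$ lies in $K$ and $a_n(y)\le t$, and \emph{bad} otherwise. In each good cube, the normalized measures contribute at most $\mathcal C_B$ to $\mathbf X(u)+\mathbf Y(v)$. The mean measures of the bad points contribute at most $0$, because $\pi_A$ couples them on $\{S=0\}$.

What is left consists of the measures $P_s-\bar P_s$ and the centered bad processes. These are independent and centered, and $|P_s-\bar P_s|=|N_s-\E N_s|$. There are $O(n/L^d)$ cubes, and we split the bad processes into pieces of mean mass at most one. Lemma~\ref{lem:chain} then applies with $N=n$ and
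\[
\eta\lesssim L^{-d/2}+\theta+T_\sharp\mu(a_n>t).
\]
As $T_\sharp\mu$ is absolutely continuous, Fatou's lemma yields
\[
\limsup_nb_n(A)\le\int_K(a^L\wedge t)\,dy+C\big(L^{-d/2}+\theta+T_\sharp\mu(K\cap\{a^L\ge t\})\big)^{1-4/d}.
\]
Let $L\to\infty$, using Proposition~\ref{prop:cell}. Then let $t\to\infty$ and $\theta\to0$.

\medskip\noindent\textbf{Lower bound.}
Let $(\varphi_n,\psi_n)$ be the population potentials for $A_n$, and let $S_n=c_{A_n}-\varphi_n-\psi_n$. Pass to a subsequence that realizes the lower limit and along which these potentials converge uniformly. Their limit $(\varphi,\psi)$ is optimal for $A$.

For a hub $y_0$ and $\rho>0$, put $B=y_0+\rho[-1,1]^d$. If $y_0$ has a pendant $y_0'$, put $B'=y_0'+\rho\bR[-1,1]^d$; otherwise $B'=\emptyset$. The following lemma is proved in Appendix~\ref{app:stab}.

\begin{lemma}[Second-order stability]\label{lem:stab}
For a.e.\ hub $y_0$ with an admissible model $(\sigma,h,h')$, there is $C$ such that the following holds for all small $\varepsilon>0$, all $\rho<\rho(\varepsilon)$ and all large $n$. There exist a measure $\mu'\le\mu$, a set $Y'\subset B'$, marks $(Q_x,Q'_x)$, and positions $z(x),z(y)\in\R^d$, with $z(y)=y$ on $B$, such that:
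\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The images of $\mu'$, $\nu|_B$ and $\nu|_{Y'}$ under the positions and marks are within $C\varepsilon\rho^d$ in total variation of $\mathrm{Leb}|_B\otimes\sigma$, $h\,\mathrm{Leb}|_B$ and $h'\,\mathrm{Leb}|_B$.
\item For $\mu'$-a.e.\ $x$, we have $S_n(x,y)\ge(1-C\varepsilon)Q_x[z(y)-z(x)]$ for $y\in B$. If $x$ is flexible, the same holds with $Q'_x$ for $y\in Y'$.
\item If $\bar\pi_n\in\Pi(\mu,\nu)$ and $\int S_n\,d\bar\pi_n\to0$, then for large $n$ the measure $\frac{d\mu'}{d\mu}(x)\,\bar\pi_n$ gives mass at most $C\varepsilon\rho^d$ to the pairs not covered by (b).
\end{enumerate}
\end{lemma}

Take $\bar\pi_n$ to be the expectation of an optimal empirical coupling for $A_n$ that is induced by a permutation. Define a measure on $\cY$ by
\[
\gamma_n(U)=\delta^{-2}\int_{\cX\times U}S_n\,d\bar\pi_n .
\]
Its total mass is $b_n(A_n)\le C$, so we may assume $\gamma_n\to\gamma$ weakly.

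Thin $\mathbf X$ to intensity $n\mu'$, and restrict $\mathbf Y$ to $B\cup Y'$. Keep the pairs of the optimal matching that join these points and are covered by (b). By (a) and (c), this leaves at most $C\varepsilon n\rho^d+O(\sqrt n)$ points unmatched in expectation.

Now rescale the positions by $1/\delta$. By (a), the resulting independent Poisson processes can be coupled with the local model, on a cube of volume $n|B|$, so that they differ in at most $C\varepsilon n\rho^d$ points in expectation. Each point changes $\mathsf T_{\lambda,L}$ by at most $\lambda$, and $\E\mathsf T_{\lambda,L}\ge\beta_\lambda L^d$ for every $L$. Hence (b) gives
\[
\gamma(B)+\gamma(B')\ge\limsup_n\gamma_n(B\cup B')\ge(1-C\varepsilon)\big(\beta_\lambda(\fm_{y_0})-C\lambda\varepsilon\big)|B| .
\]
Divide by $|B|$ and let $\rho\to0$, then $\varepsilon\to0$, then $\lambda\to\infty$. The density $\dot\gamma$ of the absolutely continuous part of $\gamma$ therefore satisfies
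\[
\dot\gamma(y_0)+|\det\bR|\,\dot\gamma(y_0')\ge\beta(\fm_{y_0})\qquad\text{for a.e. }y_0\in H,
\]
where the second term is absent for stars. For singular stars the inequality is trivial, since $\beta=0$. Hubs and pendants form disjoint sets, so integration and the area formula give $\lim b_n(A_n)=|\gamma|\ge b(\pi_A)$. \qed

\section{Outlook and Concluding Remarks}\label{sec:outlook}

For densities in dimension $d\ge5$, the error of empirical GW is to first order the cost of a local matching problem, integrated along the cheapest optimal alignment. Several questions are not settled here. When $d=4$, the scales $n^{-2/d}$ and $n^{-1/2}$ coincide, and the coarse-scale errors bounded by Lemma~\ref{lem:chain} are no longer negligible. We have not treated singular measures or other $(p,q)$-GW costs, for which an analogue of Proposition~\ref{prop:structure} is missing. Our argument also gives no rate for the remainder, which would be needed to turn the bias correction into confidence intervals.

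\begin{thebibliography}{ZGMS24}
\bibitem[BB13]{BB13} F.~Barthe and C.~Bordenave, \emph{Combinatorial optimization over two random point sets}, S\'eminaire de Probabilit\'es XLV, Springer, 2013.
\bibitem[BM02]{BM02} J.~H. Boutet de Monvel and O.~C. Martin, \emph{Almost sure convergence of the minimum bipartite matching functional in Euclidean space}, Combinatorica 22 (2002).
\bibitem[Bro76]{Bro76} E.~M. Bronshtein, \emph{$\varepsilon$-entropy of convex sets and functions}, Siberian Math. J. 17 (1976).
\bibitem[CC95]{CC95} L.~Caffarelli and X.~Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS, 1995.
\bibitem[DF13]{DF13} G.~De Philippis and A.~Figalli, \emph{Second order stability for the Monge--Amp\`ere equation and strong Sobolev convergence of optimal transport maps}, Anal. PDE 6 (2013).
\bibitem[DLV25]{DLV25} T.~Dumont, T.~Lacombe and F.-X. Vialard, \emph{On the existence of Monge maps for the Gromov--Wasserstein problem}, Found. Comput. Math. 25 (2025).
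\bibitem[EG92]{EG92} L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.
\bibitem[FM92]{FM92} I.~Fonseca and S.~M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. 23 (1992).
\bibitem[GM00]{GM00} W.~Gangbo and R.~J. McCann, \emph{Shape recognition via Wasserstein distance}, Quart. Appl. Math. 58 (2000).
\bibitem[GT21]{GT21} M.~Goldman and D.~Trevisan, \emph{Convergence of asymptotic costs for random Euclidean matching problems}, Probab. Math. Phys. 2 (2021).
\bibitem[HSM24]{HSM24} S.~Hundrieser, T.~Staudt and A.~Munk, \emph{Empirical optimal transport between different measures adapts to lower complexity}, Ann. Inst. H. Poincar\'e Probab. Stat. 60 (2024).
\bibitem[HW26]{HW26} M.~Huesmann and A.~Wachtel, \emph{Asymptotic transportation cost of the optimal matching subject to different boundary conditions}, arXiv:2611.17066.
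\bibitem[KW25]{KW25} K.~Kato and B.~Wang, \emph{Convergence of empirical Gromov--Wasserstein distance}, arXiv:2508.03985.
\bibitem[KW26]{KW26} K.~Kato and B.~Wang, \emph{Minimax rates for estimating optimal transport distances with vanishing separation}, arXiv:2611.37713.
\bibitem[Lin86]{Lin86} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. 96 (1986).
\bibitem[LOW26a]{LOW26a} P.~K. Leung, R.~Okada and S.~L.-H. Wong, \emph{Sample complexity for the 2-Gromov--Wasserstein distance}, arXiv:2607.27514.
\bibitem[LOW26b]{LOW26b} P.~K. Leung, R.~Okada and S.~L.-H. Wong, \emph{The rate of convergence of empirical $(p,q)$-Gromov--Wasserstein distances}, arXiv:2611.26499.
\bibitem[M\'em11]{Mem11} F.~M\'emoli, \emph{Gromov--Wasserstein distances and the metric approach to object matching}, Found. Comput. Math. 11 (2011).
\bibitem[MP20]{MP20} R.~J. McCann and B.~Pass, \emph{Optimal transportation between unequal dimensions}, Arch. Ration. Mech. Anal. 238 (2020).
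\bibitem[Pal26]{Pal26} V.~Paliy, \emph{Empirical convergence of even-order Gromov--Wasserstein functionals}, arXiv:2605.11108.
\bibitem[RGK24]{RGK24} G.~Rioux, Z.~Goldfeld and K.~Kato, \emph{Limit laws for Gromov--Wasserstein alignment with applications to testing graph isomorphisms}, preprint, 2024.
\bibitem[Sav07]{Sav07} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).
\bibitem[Stu23]{Stu23} K.-T. Sturm, \emph{The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces}, Mem. Amer. Math. Soc. 290 (2023).
\bibitem[Xu26]{Xu26} Y.~Xu, \emph{Random matching between distinct distributions in two dimensions}, arXiv:2610.40509.
\bibitem[ZGMS24]{ZGMS24} Z.~Zhang, Z.~Goldfeld, Y.~Mroueh and B.~K. Sriperumbudur, \emph{Gromov--Wasserstein distances: entropic regularization, duality and sample complexity}, Ann. Statist. 52 (2024).
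\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:structure}}\label{app:structure}

We discard null sets freely, and consider only nonzero interior points at which Alexandrov's expansions hold. On $\{S=0\}$,
\begin{equation}\label{eq:foc}
\nabla\varphi(x)=-8|y|^2x-32Ay,\qquad\nabla\psi(y)=-8|x|^2y-32A^\intercal x .
\end{equation}
Let $G=D_x\nabla_yc_A=-16(yx^\intercal+2A^\intercal)$. Along a differentiable branch of $\{S=0\}$, the second equation gives
\begin{equation}\label{eq:diff}
G\,dx=-2Q\,dy .
\end{equation}
Relative to the Alexandrov points, $\nabla\varphi$ and $\nabla\psi$ are differentiable, hence countably Lipschitz. This justifies our uses of the area formula.

\emph{Step 1: $\operatorname{rank}A=d<d_x$.} Almost every $x$ lies outside the range of $A$. For such $x$, \eqref{eq:foc} determines $|y|^2$ and $Ay$, hence $y$. So the solution is unique, all components are stars, and $G$ has rank $d$.

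\emph{Step 2: $\operatorname{rank}A=d=d_x$.} Given $y$, the solutions $x$ of the second equation in \eqref{eq:foc} lie on a line parametrized by $t=|x|^2$, and $t$ solves a quadratic equation. So $y$ has at most two neighbors. If they are $x_1,x_2$ with $|x_1|<|x_2|$, then
\[
S(x_1,\cdot)-S(x_2,\cdot)=4(|x_2|^2-|x_1|^2)\,|\cdot-\,y|^2,
\]
since both sides are quadratics with the same Hessian, and both vanish at $y$ together with their gradients. Hence $y$ is the only neighbor of $x_1$. The same holds with sources and targets exchanged. So every vertex of degree two is adjacent to a leaf, and the components are paths with at most three edges.

On an edge that ends in a leaf, a coupling is determined by the marginal at that leaf. The remaining edges form the graph of a map, so they are determined by what is left of $\mu$. This proves uniqueness.

The matrix $G$ is singular exactly when $y^\intercal A^{-1}x=-2$, that is, when both quadratic equations have a double root. Such an edge is an entire component. The double root is a smooth function of $(y,\nabla\psi(y))$, so \eqref{eq:diff} applies at density points and shows that $Q$ is singular. These edges cannot carry all the mass, because $\int y^\intercal A^{-1}x\,d\pi_A=2d$ by \eqref{eq:same}.

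\emph{Step 3: $\operatorname{rank}A=r<d$.} Let $x^\perp,y^\perp$ be the components of $x,y$ in $\ker A^\intercal,\ker A$, and let $x^\parallel,y^\parallel$ be the complementary ones. The cost and the potentials depend only on $V=(x^\parallel,|x^\perp|)$ and $U=(y^\parallel,|y^\perp|)$. By \eqref{eq:foc}, $U$ and $V$ determine each other on $\{S=0\}$. Therefore, given $U$, \emph{every} coupling of the conditional laws of $X$ and $Y$ solves $\OT_A$.

Suppose both conditional laws were nondegenerate with positive probability. Then some coordinates $X_i,Y_j$ would be, and their comonotone and independent conditional couplings would give different values of $\E X_iY_j$. This contradicts \eqref{eq:same}. So one of the two laws is a.s.\ a Dirac mass, and the solution is unique.

The two laws are absolutely continuous on spheres of dimensions $d_x-r-1$ and $d-r-1$. It follows that $r=d-1$. If $d_x>d$, then $Y$ is a function of $X$, and all components are stars. If $d_x=d$, the components have at most two edges. In both cases $G$ has rank $d$, because $x^\perp,y^\perp\ne0$.

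\emph{Step 4: paths.} When $d_x=d$, let $\Gamma$ consist of the edges that have positive conditional probability given either endpoint. The neighbors of a null set then form a null set. Hence $T_\sharp\mu$ is absolutely continuous, and we may discard all components that meet a given null set.

By Lusin's theorem, a.e.\ hub of a path is a density point of a compact set on which $y\mapsto x_1,x_2,y'$ are continuous. Since $G$ is invertible, \eqref{eq:foc} and the implicit function theorem make these maps differentiable relative to that set. They are injective and preserve null sets in both directions, so their differentials are invertible a.e. By \eqref{eq:diff} and $S\ge0$, the matrix $Q$ is positive definite on each edge. Differentiating both equations in \eqref{eq:foc} shows that the Hessian of $S$ at an edge annihilates the tangent space of the branch. Thus
\begin{equation}\label{eq:taylor}
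\text{the second-order Taylor polynomial of }S\text{ at an edge is }Q\big[dy-\tfrac{\partial y}{\partial x}dx\big].
\end{equation}

\emph{Step 5: stars on which $G$ has rank $d$.} Cover $\{\operatorname{rank}G=d\}$ by countably many open boxes with the following property: for a splitting of coordinates $x=(x',a)\in\R^d\times\R^{d_x-d}$, the map $(x',a,y)\mapsto(\nabla_yc_A,a,y)$ is a diffeomorphism on the box. Assign each source $x$ to the first box $k$ that contains $(x,T(x))$, and call $\alpha=(k,a)$ its \emph{type}. Let $f_\alpha(x')$ be $f(x',a)$ restricted to the sources of type $\alpha$, and let $d\alpha$ be counting measure times Lebesgue measure.

Within a type, \eqref{eq:foc} determines $x'$ as a differentiable function of $y$. By \eqref{eq:diff} and the area formula, $(Y,\alpha)$ has the density
\begin{equation}\label{eq:jac}
p(y,\alpha)=f_\alpha(x')\,\frac{\det2Q(x,y)}{|\det G_\alpha|},\qquad G_\alpha=D_{x'}\nabla_yc_A(x,y).
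\end{equation}
Here $x$ is the source of type $\alpha$ adjacent to $y$, and $p=0$ if there is none. In particular, $Q$ is a.s.\ positive definite, and $g(y)=\int p(y,\alpha)\,d\alpha$ at a.e.\ such hub.

It remains to check \eqref{eq:tame}. If $d_x=d$, there are at most two sources. If $r=d-1$, the component of \eqref{eq:foc} in $\ker A$ determines $|x|^2$, hence $Q$, from $y$. In both cases there is nothing to prove.

In the case of Step 1, boundedness of $f$ shows that $(A^\intercal X,t)$, with $t=|X|^2$, has density at most $C(t-|x^\parallel|^2)_+^{-1/2}$. For fixed $y$, \eqref{eq:foc} makes $x^\parallel$ an affine function of $t$. So $t-|x^\parallel|^2$ is a multiple of $(t-t_1)(t_2-t)$. Also $\lmin(Q)=4(t_0-t)$ for some $t_0$. By the area formula, the density of $t$ given $Y=y$ is at most
\[
C_y\det Q\,\big((t-t_1)(t_2-t)\big)^{-1/2}.
\]
Since $\det Q\le C_y\lmin(Q)$, the integral in \eqref{eq:tame} is bounded by a multiple of
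\[
\int_{t_1}^{t_0\wedge t_2}(t_0-t)^{-1/4}\big((t-t_1)(t_2-t)\big)^{-1/2}dt<\infty.\qquad\qed
\]

\section{Proof of Proposition~\ref{prop:cell}}

Let $B=[0,L]^d$, and let $\Lambda$ bound the finite forms. Let $m_1$ be the intensity of rigid sources and $m_2=h-m_1$. The flexible intensity is then $m_2+h'$. In case (I), $m_2=0$; in case (II), $m_2>0$. Constants depend only on the model. We ignore the event that a class is empty, whose probability is $O(e^{-cL^d})$.

\emph{Step 1: a priori bounds.} Let $(u_i,v_j)$ be optimal potentials for $\cN_L$, with sources at $z_i$ and targets at $z_j'$. We may take them to be $O(L^2)$. Indeed, the potentials of any two hub targets differ by $O(L^2)$. In case (II), some flexible source sends mass to a hub target, and complementary slackness propagates the bound to all points. Hence $V=\sum u_i+\sum v_j$ satisfies
\[
\E|\cN_L-V|\lesssim L^{2+d/2}=o(L^d).
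\]
Define
\[
w(z)=\max_i\{u_i-3\Lambda|z-z_i|^2\},\qquad\bar w(z)=\min_{j\text{ hub}}\{3\Lambda|z-z'_j|^2-v_j\}.
\]
In case (II), define $w'$ like $w$, using only the flexible sources. Then $w,w'$ are semiconvex and $\bar w$ is semiconcave. Dual feasibility gives
\[
w(z')-3\Lambda|z-z'|^2\le\bar w(z),\qquad w'\le w\le\bar w,\qquad v_j\le-w'(z_j')\ \text{ for pendant }j.
\]
Optimizing the first inequality over $z'$ gives $|\nabla w|^2\lesssim\bar w-w$.

Bound the terms of $V$ by $w$, $w'$, $-\bar w$ and $-w'$, according to their class. After rescaling space by $L$ and values by $L^2$, Lemma~\ref{lem:chain} applies to the centered Poisson processes, with $N=L^d$. It gives
\[
-o(L^d)\le\E V\le CL^d-\E\int_B\big[m_1(\bar w-w)+m_2(\bar w-w')\big].
\]
So $\E\cN_L$ and $\E\int_B(\bar w-w)$ are $O(L^d)$. In case (II), so is $\E\int_B(\bar w-w')$.

The function $e=\bar w-w$ is nonnegative and semiconcave on $\R^d$, so $e(z)\le2e(z')+C|z-z'|^2$. Therefore, on the neighborhood $B^+$ of $B$ of any fixed width, and for $L$ large,
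\begin{equation}\label{eq:energy}
\E\int_{B^+}|\nabla w|^2\le CL^d .
\end{equation}

Scaling an optimal plan for $\cN_L$ by $\min_s(1\wedge N_s/\E N_s)$ gives a fractional partial matching. Thus $\beta_\lambda\le\liminf L^{-d}\E\cN_L\le C$ for every $\lambda$. Also $\beta>0$, since a positive fraction of the sources have $\lmin$ bounded below and no target within distance one. It remains to prove $\limsup L^{-d}\E V\le\beta$.

\emph{Step 2: testing against a partial matching.} Let $\theta_r$ be a smooth even probability kernel of scale $r$, supported in the ball of radius $r/2$. Put $\tilde w=w*\theta_r*\theta_r$. By semiconvexity and semiconcavity, $w\le\tilde w+Cr^2$ and $-\bar w\le-\tilde w+Cr^2$.

Consider a partial matching with pair cost $\mathsf c$, with $U$ unmatched points, and with displacements $\ell_i$. Its flux is
\[
\jmath=\sum_i\ell_i\int_0^1\delta_{z_i+t\ell_i}\,dt,\qquad J=\theta_r*\theta_r*\jmath .
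\]
Let $P$ be the point measure of all sources minus that of all targets. We use dual feasibility on matched pairs, and the bounds above on unmatched points. This yields
\begin{equation}\label{eq:test}
V\le\mathsf c+Cr^2U+P(\tilde w)+\int\nabla w\cdot J+\sum_{j\text{ unmatched pendant}}(\bar w-w')(z'_j).
\end{equation}
The measure $P*\theta_r*\theta_r$ is centered and has expected total variation $O(r^{-d/2}L^d)$. So Lemma~\ref{lem:chain} gives $\E P(\tilde w)\lesssim r^{2-d/2}L^d$.

\emph{Step 3: matchings at scale $r$.} Let $r\ll M\ll L$ be powers of two, and let $\lambda=r^2$. Tile $B$ by cubes of side $M$, and take an optimal matching for $\mathsf T_{\lambda,M}$ in each. Here and below, all choices are made uniformly at random. Matched pairs cost at most $2r^2$. Within one cube, $\lambda U\le2(\mathsf T_{\lambda,M}-\mathsf T_{\lambda/2,M})$. Moreover, $\beta_\lambda-\beta_{\lambda/2}\to0$, because $\beta<\infty$.

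In case (I), we also unmatch the sources with $\lmin(Q)<r^{-2}$. Their intensity is $o(r^{-2})$, because $\int\lmin^{-1}d\sigma<\infty$.

In case (II), all displacements are at most $C_0r$. Divide the cubes into cells of side $C_2r$, where $C_2$ is a power of two such that
\[
h'(C_2+2C_0)^d<(m_2+h')C_2^d .
\]
As long as a cell contains an unmatched pendant target and a flexible source that is not matched to a pendant, match these two, releasing the former partner of the source. There are at most $U$ such steps. Each costs $O(r^2)$ and does not increase $U$.

A pendant target can now be unmatched only if its cell is \emph{abnormal}: the cell contains no more flexible sources than there are pendant targets within distance $C_0r$ of it. Let $\Theta$ be the point measure of the pendant targets in abnormal cells. By Poisson tail bounds, $\E\Theta\le Ce^{-cr^d}\mathrm{Leb}$. Cells split into $3^d$ families, within each of which the contributions to $\Theta$ are independent. Step 1 and Lemma~\ref{lem:chain} then give $\E\Theta(\bar w-w')\le Ce^{-cr^d}L^d$.

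Consequently, given $\varepsilon>0$, for $r$ large and then $M$ large, \eqref{eq:test} becomes
\begin{equation}\label{eq:test2}
\E V\le(\beta+\varepsilon)L^d+\E\int\nabla w\cdot J .
\end{equation}

\emph{Step 4: the flux is bounded in $L^2$, uniformly in $r$.} We treat case (I). In case (II) all forms are comparable to $I$, and the same argument applies. Put $k_i(z)=\int_0^1\theta_r(z-z_i-t\ell_i)\,dt$. By Cauchy--Schwarz,
\[
|\theta_r*\jmath|^2\le F_1F_2,\qquad F_1=\sum_iQ_i[\ell_i]k_i,\qquad F_2=\sum_i\frac{k_i}{\lmin(Q_i)} .
\]
Here $\int F_1=\mathsf c$ and $F_1\le Cr^2F_2$. If $k_i(z)\ne0$, then $Q_i[z-z_i]\le Cr^2$ and $k_i(z)\le Cr^{-d}(1\wedge r/|z-z_i|)$. So $F_2(z)$ is at most the Poisson sum
\[
\bar F(z)=Cr^{-d}\sum_{i:\,\lmin(Q_i)\ge r^{-2}}\frac{1\wedge r/|z-z_i|}{\lmin(Q_i)}\,\mathbf 1\{Q_i[z-z_i]\le Cr^2\}.
\]
Let $\zeta_1$ be the coordinate along the longest axis of the ellipsoid $\{Q[\zeta]\le C\}$. Using $1\wedge|\zeta|^{-1}\le|\zeta_1|^{-1/2}$, we get
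\[
\int_{Q[\zeta]\le C}(1\wedge|\zeta|^{-1})\,d\zeta\lesssim(\det Q)^{-1/2}\lmin(Q)^{1/4}.
\]
Hence $\E\bar F\le C_3$ by \eqref{eq:tame}. The summands of $\bar F$ are $O(r^{2-d})$, so its variance is $O(r^{2-d})$. Splitting according to whether $\bar F\le2C_3$ gives
\[
\E F_1F_2\le2C_3\E F_1+Cr^{4-d}.
\]
Therefore $\E\|J\|_{L^2}^2\le\E\|\theta_r*\jmath\|_{L^2}^2\le CL^d$.

\emph{Step 5: averaging over scales.} As in Mazur's lemma, we make the flux small by averaging. Choose scales $r_1\ll M_1\ll r_2\ll\dots\ll M_q$, each pair satisfying \eqref{eq:test2}, with fluxes $\jmath_k$ and $J_k$.

The contributions of different $M_k$-cubes to $J_k$ are independent. Each has total integral of mean zero, by symmetry under reflection through the center of the cube. So for $l>k$, the contribution of one cube to $\theta_{r_l}*J_k(z)$ has mean $O(r_l^{-d-1})$ and second moment $O(r_l^{-2d})$, with constants depending on $k$. Only $O(r_l^d)$ cubes contribute. Thus $\E|\theta_{r_l}*J_k(z)|^2\le C_kr_l^{-2}$.

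Since $\langle J_k,J_l\rangle=\langle\theta_{r_l}*J_k,\theta_{r_l}*\jmath_l\rangle$, Step 4 allows us to choose the scales successively so that $\E\langle J_k,J_l\rangle\le L^d/q$ for $k<l$. The average $\bar J=q^{-1}\sum_kJ_k$ then satisfies $\E\|\bar J\|_{L^2}^2\le CL^d/q$. Averaging \eqref{eq:test2} and using \eqref{eq:energy},
\[
\limsup_LL^{-d}\,\E V\le\beta+\varepsilon+Cq^{-1/2}.
\]
This proves the convergence.

Finally, a linear change of variables maps Poisson processes to Poisson processes. It maps cubes to parallelepipeds, which can be tiled by cubes up to a negligible remainder. Applying this in both directions gives \eqref{eq:affine} for definite $Q$. The singular case follows by comparison with $Q+\varepsilon I$. \qed

\section{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

Write $c_n=c_{A_n}$, and let $\pi_n$ solve $\OT_{A_n}(\mu,\nu)$. By uniqueness, $\pi_n\to\pi_A$ weakly. The same holds for any couplings with $\int S_n\,d\bar\pi_n\to0$. The first marginal is fixed, so Lusin's theorem shows that, for either sequence,
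\begin{equation}\label{eq:stray}
\text{the mass of }\{(x,y):\operatorname{dist}(y,\Gamma(x))>r\}\text{ tends to }0\text{ for every }r>0.
\end{equation}

Below, $\kappa>0$ is small in terms of $\varepsilon$ and $y_0$, and $r_0>0$ is small in terms of $\kappa$. Both are fixed before $\rho$. Given $\rho$, we take $n$ so large that $A_n,\varphi_n,\psi_n$ are within $\rho^3$ of their limits, and that the mass in \eqref{eq:stray}, for $\pi_n$ and $r=r_0/4$, is at most $\rho^{d+1}$. The symbol $o(1)$ refers to $\rho\to0$, uniformly over such $n$.

\subsection{Contact sets}
Let $u$ be continuous on $\{|\eta|\le r_0/\rho\}$. Assume $|u|\le|\eta|^2/8+o(1)$, and $u\to0$ locally uniformly. Define the convex function
\[
W(\zeta)=\max_\eta\big\{\zeta\cdot\eta-\tfrac12|\eta|^2-u(\eta)\big\}.
\]
Then $W\to|\zeta|^2/2$ and the maximizers tend to $\zeta$, locally uniformly. For a.e.\ $\zeta$, the Hessian $\bN=\nabla^2W(\zeta)$ exists and the maximizer is $\eta=\nabla W(\zeta)$. Maximality means that
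\begin{equation}\label{eq:touch}
u(\tilde\eta)\ge u(\eta)+(\zeta-\eta)\cdot(\tilde\eta-\eta)-\tfrac12|\tilde\eta-\eta|^2\qquad\text{for all }\tilde\eta .
\end{equation}
Put $\lambda_-=1-\lmin(\bN)$ and $\lambda_+=(\lmax(\bN)-1)_+$. If $\bN$ is invertible, then $\bM=\bN^{-1}-I$ satisfies
\[
\bM\ge-I,\qquad\|\bM_+\|\ge\lambda_-,\qquad\|\bM_-\|\le\lambda_+ .
\]

\begin{lemma}\label{lem:contact}
Given $C_1\ge1$ and $\varepsilon>0$, there is $\omega_0>0$ with the following property. Suppose that
\begin{equation}\label{eq:pucci}
\lambda_-\le C_1\lambda_++\omega_0\quad\text{on }\mathbf B,\text{ outside a set of measure }o(1).
\end{equation}
Then, for small $\rho$, there is $Z\subset[-1+\varepsilon,1-\varepsilon]^d$ with $|[-1,1]^d\setminus Z|\le C\varepsilon$, on which $\|\bN-I\|\le\varepsilon$ and $\nabla W-\mathrm{id}$ is $\varepsilon$-Lipschitz.
\end{lemma}
\begin{proof}
Since $\lambda_-\le1$, we may apply \eqref{eq:lin} to $W-|\zeta|^2/2$, with $\|F\|_{L^d}\le C\omega_0+o(1)$. Fix $s>0$. If $\omega_0$ is small, then \eqref{eq:lin} and \eqref{eq:pucci} give $\|\bN-I\|\le s$ on $[-2,2]^d$, outside a set of measure $s$.

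The distributional Hessian of $W$ is a nonnegative matrix measure, and its trace has mass $d\,4^d+o(1)$ on this cube. So it is within $Cs$ of $I\,d\zeta$ in total variation. By the maximal function estimate for BV functions \cite[Section 6.6.2]{EG92}, $\nabla W-\mathrm{id}$ is $\varepsilon$-Lipschitz on $[-1,1]^d$, outside a set of measure $Cs/\varepsilon$. Take $s=\varepsilon^2$.
\end{proof}

For both stars and paths, we derive \eqref{eq:pucci} from conservation of mass under $\pi_n$.

\subsection{Stars}
Take $y_0$ as the origin of the target coordinates. For a type $\alpha$ with $p(y_0,\alpha)>0$, let $x_\alpha=(x'_\alpha,a)$ be its source, and put $Q_\alpha=Q(x_\alpha,y_0)\le\Lambda I$. For a.e.\ $y_0$, the following hold. The point $y_0$ is a Lebesgue point of $g$. For $p(y_0,\alpha)d\alpha$-a.e.\ $\alpha$, the point $x'_\alpha$ is a Lebesgue point of $f_\alpha$, and a point of approximate continuity of $T$ on the sources of type $\alpha$.

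Let $\mathbb A$ be the set of types with $Q_\alpha\ge2\kappa I$ and $\|G_\alpha^{-1}\|\le C_\kappa$. For $C_\kappa$ large, the other types have mass at most $h\kappa\omega$, where
\[
\omega=\kappa+\frac{\sigma(\lmin<2\kappa)}{h\kappa}\longrightarrow0\qquad\text{as }\kappa\to0 .
\]
Let $\mu''\le\mu$ have density $(f_\alpha(x')\wedge f_\alpha(x'_\alpha))\mathbf 1\{|T(x)|\le r_0/4\}$ on these types. Use the coordinates $x'=x_\alpha'+\rho\xi$. By dominated convergence, $\rho^{-d}\mu''$ converges in total variation to $f_\alpha(x'_\alpha)\,d\xi\,d\alpha$, on bounded sets of $\xi$.

\emph{Sources forced onto the contact set.} Let $\mathsf P$ be the second-order Taylor polynomial of $\psi$ at $y_0$. Choose $r_0$ so that $|\psi-\mathsf P|\le\kappa|y|^2/8$ for $|y|\le r_0$, and put
\[
u(\eta)=\frac{(\mathsf P-\psi_n)(\rho\eta)}{\kappa\rho^2}.
\]
For $\zeta\in\mathbf B$ and $\eta=\nabla W(\zeta)$, define the source $x=x(\zeta,\alpha)$ near $x_\alpha$, in the same slice, by
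\[
\nabla_yc_n(x,\rho\eta)-\nabla\mathsf P(\rho\eta)=-\kappa\rho(\zeta-\eta).
\]
By the implicit function theorem,
\[
\xi=-G_\alpha^{-1}\big(\kappa\zeta+(2Q_\alpha-\kappa I)\eta\big)+o(1),
\]
where the error is small in $C^1$ as a function of $(\zeta,\eta)$, uniformly on $\mathbb A$. Adding the Taylor expansion of $c_n(x,\cdot)-\mathsf P$ to \eqref{eq:touch} gives
\begin{equation}\label{eq:growth}
S_n(x,y)\ge S_n(x,\rho\eta)+(Q_\alpha-\kappa I)[y-\rho\eta],\qquad|y|\le r_0 .
\end{equation}
So $x$ determines $\eta$, and then $\zeta$. Moreover, the only point of this ball to which $\pi_n$ can send $x$ is $\rho\eta$.

\emph{Mass balance.} Let $Z'\subset\mathbf B\cap\{\bN\le2I\}$ be a Borel set. By \eqref{eq:stray}, $\pi_n$ sends all but $o(\rho^d)$ of the $\mu''$-mass of $x(Z',\mathbb A)$ into $\rho\nabla W(Z')$. The area formula and \eqref{eq:jac} therefore give, uniformly in $Z'$,
\begin{equation}\label{eq:hall1}
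\int_{Z'}\Delta(\bN)\,d\zeta\le o(1),\qquad\Delta(\bN)=\int_{\mathbb A}p(y_0,\alpha)\frac{\det(\kappa I+(2Q_\alpha-\kappa I)\bN)}{\det2Q_\alpha}\,d\alpha-h\det\bN .
\end{equation}
We claim that $\Delta>0$ on the compact set $\{\bN\ge0:\lambda_-\ge C_1(\lambda_++\omega)\}$, for some $C_1\ge1$ independent of $\kappa$.

If $\bN$ is singular, this holds because the determinant in the integral is at least $\kappa^d$. Otherwise that determinant equals $\det\bN\det(2Q_\alpha+\kappa\bM)$, and
\[
\frac{\det(2Q_\alpha+\kappa\bM)}{\det2Q_\alpha}\ge\Big(1-\frac{d\kappa\|\bM_-\|}{2\lmin(Q_\alpha)}\Big)\Big(1+\frac{\kappa\|\bM_+\|}{2\Lambda}\Big).
\]
Integrating and using $\int\lmin^{-1}d\sigma<\infty$, we obtain
\[
1+\frac{\Delta(\bN)}{h\det\bN}\ge\big(1-C\kappa(\lambda_++\omega)\big)\Big(1+\frac{\kappa\lambda_-}{2\Lambda}\Big).
\]
The right-hand side exceeds one if $C_1$ is large and $\kappa$ is small. This proves the claim. By continuity of $\Delta$ and \eqref{eq:hall1}, the set of $\zeta$ for which $\bN$ lies in that compact set has measure $o(1)$. So \eqref{eq:pucci} holds once $C_1\omega\le\omega_0$.

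\emph{Conclusion.} Take $Z$ from Lemma~\ref{lem:contact}. Let $\mu'$ be the restriction of $\mu''$ to the sources $x(\zeta,\alpha)$ with $\zeta\in Z$ and $Q_\alpha\ge(\kappa/\varepsilon)I$. Give such a source the position $\rho\eta$ and the mark $Q_\alpha$. Then \eqref{eq:growth} implies (b).

The set $\nabla W(Z)$ fills $[-1,1]^d$ up to measure $C\varepsilon$. On it, up to $o(1)$ in total variation, $(\eta,\alpha)$ has density
\[
p(y_0,\alpha)\frac{\det(2Q_\alpha+\kappa\bM)}{\det2Q_\alpha}=(1+O(\varepsilon))\,p(y_0,\alpha).
\]
The omitted types have mass at most $\varepsilon$ if $\kappa$ is small. This gives (a). Finally, by \eqref{eq:stray} and \eqref{eq:growth}, $\bar\pi_n$ sends all but a vanishing part of $\mu'$ to within $\varepsilon\rho/2$ of its position, hence into $B$. This gives (c).

\subsection{Paths}
Use affine coordinates centered at each of $x_1,x_2,y_0,y_0'$, chosen so that the differentials of $y\mapsto x_1,x_2,y'$ become the identity. Write the nearby points as $\rho\xi_1,\rho\xi,\rho\eta,\rho\eta'$. By \eqref{eq:taylor}, the Taylor polynomials of $S$ on the three edges are $\rho^2$ times
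\[
Q_1[\xi_1-\eta],\qquad Q_2[\xi-\eta],\qquad Q_3[\xi-\eta'],
\]
and the marks are $(Q_1,\infty)$ and $(Q_2,Q_3)$. Put $H_i=2Q_i$.

We may assume that the four vertices are Lebesgue points of the densities. In these coordinates, the densities there are $m_1$, $m_2+m_3$, $m_1+m_2$ and $m_3$, where $m_2>0$ and $m_3=h'>0$. If $x_1$ is absent, set $m_1=0$. Restrict $\mu$ near $x_1$ and $x_2$ to the sources whose $\Gamma$-neighbors lie within $r_0/4$ of the neighbors of $x_1$ and $x_2$, respectively. By approximate continuity, this removes $o(\rho^d)$ mass at scale $\rho$.

\emph{Candidate partners.} This time let $\mathsf P$ be the Taylor polynomial of $\varphi$ at $x_2$. Put $u(\xi)=(\varphi_n-\mathsf P)(\rho\xi)/(\kappa\rho^2)$ and $\xi=\nabla W(\zeta)$. By \eqref{eq:touch}, a paraboloid $\mathsf p$, with Hessian $\nabla^2\mathsf P-\kappa I$, touches $\varphi_n$ from below at $\rho\xi$.

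Since $\varphi_n$ is concave, it is differentiable at $\rho\xi$, the map $\zeta\mapsto\xi$ is injective, and $\bN\ge c\kappa I$. The equation $\nabla_xc_n(\rho\xi,y)=\nabla\varphi_n(\rho\xi)$ has one solution $\rho\eta$ near $y_0$ and one solution $\rho\eta'$ near $y_0'$. These are the only possible partners of $\rho\xi$ in the two neighborhoods. Define $\xi_1$ by requiring $\nabla_yc_n(\cdot,\rho\eta)$ to take the same value at $\rho\xi_1$ as at $\rho\xi$. Up to errors that are $o(1)$ in $C^1$ as functions of $(\zeta,\xi)$,
\begin{equation}\label{eq:cand}
\eta=\xi-\kappa H_2^{-1}(\zeta-\xi),\qquad\eta'=\xi-\kappa H_3^{-1}(\zeta-\xi),\qquad\xi_1=\eta+\kappa H_1^{-1}(\zeta-\xi).
\end{equation}
With $\bK=\kappa\bM$, the Jacobians of $\eta,\eta',\xi_1$ with respect to $\xi$ are, up to $o(1)$,
\[
J_2=\det(I-H_2^{-1}\bK),\qquad J_3=\det(I-H_3^{-1}\bK),\qquad J_1=\det(I-H_2^{-1}\bK+H_1^{-1}\bK).
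\]

Let $a_2,a_3\in\{0,1\}$ indicate whether $S_n$ vanishes at $(\rho\xi,\rho\eta)$ and at $(\rho\xi,\rho\eta')$. If $a_i=1$, then $c_n$ touches $\varphi_n$ from above at $\rho\xi$, up to a constant, and so $\bK\le H_i+o(1)$.

Suppose $a_2=1$. For $|y|\le r_0/2$ and $x=\rho\xi+y-\rho\eta$, we have $\psi_n(y)\le c_n(x,y)-\mathsf p(x)$, with equality at $y=\rho\eta$. At that point, the right-hand side has $y$-gradient $\nabla_yc_n(\rho\xi,\rho\eta)$. By \eqref{eq:taylor}, its Hessian is within $C\kappa$ of $\nabla^2\psi(y_0)$ on the whole ball. Hence
\begin{equation}\label{eq:growth2}
\begin{aligned}
S_n(\rho\xi,y)&\ge(Q_2-C\kappa I)[y-\rho\eta],\\
S_n(\rho\xi_1,y)&\ge S_n(\rho\xi_1,\rho\eta)+(Q_1-C\kappa I)[y-\rho\eta].
\end{aligned}
\end{equation}
Thus $\rho\eta$ is the only possible partner of $\rho\xi_1$ near $y_0$, and $\zeta\mapsto\xi_1$ is injective on $\{a_2=1\}$. Likewise, if $a_3=1$, then near $y_0'$,
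\begin{equation}\label{eq:growth3}
S_n(\rho\xi,y)\ge(Q_3-C\kappa I)[y-\rho\eta'] .
\end{equation}

\emph{Mass balance.} Let $Z'\subset\mathbf B$ be a Borel set. Up to mass $o(\rho^d)$, $\pi_n$ sends the sources $\rho\xi$, and the sources $\rho\xi_1$ with $a_2=1$, to those candidates whose indicator is one. So the area formula gives $\int_{Z'}\Delta\det\bN\,d\zeta\le o(1)$, where
\[
\Delta=m_2(1-a_2|J_2|)+m_3(1-a_3|J_3|)+a_2m_1(|J_1|-|J_2|).
\]
If $-\kappa I\le\bK\le H_i$, the arithmetic--geometric mean inequality gives
\[
0\le J_i\le1-c\|\bK_+\|+C\|\bK_-\|,\qquad i=2,3.
\]
For $\bK<H_2$, we have $J_1=J_2\det(I+H_1^{-1}\tilde\bK)$, where $\tilde\bK=\bK+\bK(H_2-\bK)^{-1}\bK\ge\bK$. By continuity, $J_1\ge J_2-C\|\bK_-\|$ whenever $-\kappa I\le\bK\le H_2$. Consequently, up to $o(1)$,
\[
\Delta\ge c\|\bK_+\|-C\|\bK_-\|\ \text{ if }a_2=a_3=1,\qquad\Delta\ge m_2\wedge m_3-C\kappa\ \text{ otherwise}.
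\]
Recall that $\det\bN\ge(c\kappa)^d$. So, outside a set of measure $o(1)$, we have $a_2=a_3=1$ and $\|\bM_+\|\le C\|\bM_-\|+\kappa$. This is \eqref{eq:pucci}, for $\kappa$ small.

\emph{Conclusion.} Take $Z$ from Lemma~\ref{lem:contact}, and intersect it with $\{a_2=a_3=1\}$. By \eqref{eq:cand}, each of $\xi_1,\xi,\eta,\eta'$ differs on $Z$ from $\zeta$ by a $C\varepsilon$-Lipschitz map of size $o(1)$.

Let $\mu'$ be the restricted measure on the sources $\rho\xi_1(Z)$ and $\rho\xi(Z)$, and let $Y'=\rho\eta'(Z)$. Give every point associated with $\zeta$ the position $\rho\eta(\zeta)$. Then (a) follows from the area formula. Part (b) follows from \eqref{eq:growth2}, \eqref{eq:growth3} and the Lipschitz bounds.

By \eqref{eq:stray} and the same growth estimates, $\bar\pi_n$ sends all but a vanishing part of $\mu'$ into $B$ or, for flexible sources, into $B\cup B'$. Since $\nu(B'\setminus Y')\le C\varepsilon\rho^d$, this proves (c). \qed

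\end{document}
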